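\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator{\Gal}{Gal}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Counting Polynomials via Equivariant Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11R32, 11R09; Secondary 11R45, 20B05}

\begin{document}
\begin{abstract}
    Ben-Porath bounded the number of monic integer polynomials of height at most $H$ whose Galois group is a transitive subgroup of $S_m\wr S_r$ in the primitive action.
    We give a short self-contained proof, which lowers the exponent and does not need transitivity.
    The same argument yields the companion bounds for $k$-homogeneous, $k$-transitive and regular actions.
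    Beyond the first facts about number fields, it uses only Jensen's formula and the pigeonhole principle.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}
A monic integer polynomial of degree $n$, drawn at random from a large box, has Galois group $S_n$ with probability close to $1$.
A basic problem of probabilistic Galois theory is to estimate how often each of the other groups occurs.

For $H\ge 1$, let $B_n(H)$ be the set of monic $f\in\ZZ[x]$ of degree $n$ and height at most $H$, that is, with all coefficients in $[-H,H]$.
If $f$ is separable, its Galois group $G_f$ permutes its set of roots $\Omega_f$ faithfully.
For a finite permutation group $(G,\Omega)$, write
\[
    B(H;G,\Omega):=\{f\in B_{|\Omega|}(H): f \text{ separable},\ (G_f,\Omega_f)\cong (G,\Omega)\}.
\]
Put $[n]:=\{1,\ldots,n\}$.
Bhargava \cite[Theorem~1]{Bhargava} showed that $|B(H;G,[n])|\ll H^{n-1}$ whenever $G\neq S_n$, as van der Waerden \cite{vdW} had predicted.
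Ben-Porath \cite[Theorems~1.1--1.4]{BP} found much smaller exponents for four families of actions.

This paper gives an elementary proof of those four theorems, and sharpens the first and principal one.

\subsection*{Primitive wreath product actions}
Let $\binom{[m]}{k}$ be the set of $k$-subsets of $[m]$, and put $\Omega^P(m,r,k):=\binom{[m]}{k}^r$.
In the primitive action of $S_m\wr S_r=S_m^r\rtimes S_r$, the element $g=(\tau_1,\ldots,\tau_r;\pi)$ sends $\omega\in\Omega^P(m,r,k)$ to the tuple $g\omega$ given by
\begin{equation}
\label{eq:action}
    (g\omega)_{\pi(i)}=\tau_{\pi(i)}(\omega_i),\qquad i\in[r].
\end{equation}
Let $m,r\ge2$ and $1\le k\le m/2$.
Improving on \cite[Corollary~3]{Bhargava}, Ben-Porath \cite[Theorem~1.1]{BP} proved that if $G\le S_m\wr S_r$ is transitive on $\Omega^P(m,r,k)$, then
\begin{equation}
\label{eq:BP}
    |B(H;G,\Omega^P(m,r,k))|\ll H^{r\left(\binom{m}{k}+r-1\right)+1+\epsilon}.
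\end{equation}
We prove the following stronger statement.

\begin{thm}
\label{thm:wreath}
    Let $\epsilon>0$, $m\ge 2$, $r\ge1$ and $1\le k\le m/2$.
    Every subgroup $G\le S_m\wr S_r$ satisfies
    \[
        |B(H;G,\Omega^P(m,r,k))|\ll H^{\min\{e_1,e_2\}+1+\epsilon},
    \]
    where
    \[
        e_1:=r\binom mk+\binom r2,\qquad e_2:=k\left(rm+\binom r2\right).
    \]
\end{thm}

Since $e_1=r\bigl(\binom mk+r-1\bigr)-\binom r2$, this contains \eqref{eq:BP} with a factor $H^{\binom r2}$ to spare.
For fixed $r$ and $k\ge2$ the gain is larger: $e_2$ is linear in $m$, while the exponent in \eqref{eq:BP} has order $m^k$.

Our concern is the simplicity of the proof, and we do not claim a record exponent.
A recent preprint \cite[Theorem~1.3]{BP2} obtains the bound $O(H^7)$ for all transitive subgroups of primitive groups other than $A_n$ and $S_n$.
This supersedes \eqref{eq:BP} when $k<m/2$, but it rests on the uniform Bombieri--Lang theorem and, through a theorem of Liebeck and Saxl, on the classification of finite simple groups.

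\subsection*{$k$-homogeneous and $k$-transitive actions}
Let $[m]_k$ be the set of $k$-tuples of distinct elements of $[m]$.
A subgroup of $S_m$ is $k$-homogeneous if it has a single orbit on $\binom{[m]}{k}$, and $k$-transitive if it has a single orbit on $[m]_k$.
Under these respective hypotheses the next two bounds are \cite[Theorems~1.2 and~1.3]{BP}.
Our proof needs neither hypothesis.

\begin{thm}
\label{thm:subsets}
    Let $\epsilon>0$ and $1\le k\le m/2$.
    Every subgroup $G\le S_m$ satisfies
    \[
        \left|B\left(H;G,\binom{[m]}{k}\right)\right|\ll H^{mk+1+\epsilon}.
    \]
\end{thm}

\begin{thm}
\label{thm:tuples}
    Let $\epsilon>0$ and $1\le k\le m$.
    Every subgroup $G\le S_m$ satisfies
    \[
        |B(H;G,[m]_k)|\ll H^{m+1+\epsilon}.
    \]
\end{thm}

\subsection*{Regular actions}
Let $\mu(G)$ be the least size of a nonempty set on which $G$ acts faithfully.
We also recover \cite[Theorem~1.4]{BP}.

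\begin{thm}
\label{thm:regular}
    Let $\epsilon>0$, and let a finite group $G$ act on $\Omega=G$ by left multiplication.
    Then
    \[
        |B(H;G,\Omega)|\ll H^{\mu(G)+1+\epsilon}.
    \]
\end{thm}

\subsection*{Methods}
Consider a vector of algebraic integers whose entries are permuted by the absolute Galois group of $\QQ$.
The proof alternates between two facts.
If the entries are distinct, the vector determines the Galois action on its indices.
If the action is given, there are $\ll T^{1+\epsilon}$ such vectors of Mahler measure at most $T$.

To see how this proves Theorem~\ref{thm:wreath}, take $k=1$, so that the roots of $f$ fill the grid $[m]^r$.
Each direction $i\in[r]$ cuts the grid into $m$ parallel slices.
We attach a number to each slice, and let $q_i$ be the monic polynomial whose roots are the numbers in direction $i$.
Parallel slices are disjoint, so the coefficients of $q_i$ are $O(H)$.
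There are $\ll H^{1+2+\cdots+r}$ choices for the constant terms of $q_1,\ldots,q_r$, and they determine the action on the directions.
There are then $\ll H^{r(m-1)+\epsilon}$ choices for the other coefficients, and they leave $O(1)$ possible actions on the slices, hence on the grid.
There are then $\ll H^{1+\epsilon}$ choices for $f$.

The simplest earlier proof of \eqref{eq:BP} that we know is the original one.
It decomposes the slices into orbits, embeds the group induced on each orbit in a smaller wreath product, and attaches to an orbit of length $ms$ an integer polynomial of degree $ms$ and height $O(H^s)$.
These polynomials are counted by the theorem of Bary-Soroker, Ben-Porath and Matei on imprimitive groups \cite[Theorem~1.6]{BBM}.
That theorem in turn uses Schmidt's bound for number fields of bounded discriminant \cite{Schmidt}, Widmer's asymptotic count of integral points \cite{Widmer2}, and a lemma on covers with small overlaps.
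Keeping the directions separate makes all of this unnecessary.
Counting actions instead of splitting fields also removes the need to analyse the subgroup $G$, which is why transitivity plays no role.

Several ideas are inherited.
The slices, their analogues for the other three actions, and the factors of $f$ that they define come from \cite{BP}.
The passage from the primitive action to an action on $rm$ letters appears in \cite{Bhargava}.
The plan of paying $H^{1+\epsilon}$ for the polynomials belonging to each field is due to Lemke Oliver and Thorne \cite{LOT}.
Choosing the action on the directions before the coefficients is a version of Widmer's count of fields with a subfield \cite{Widmer1}, and separating conjugates by evaluation at a small integer is the device of \cite[Lemma~4.3]{BBM}.
Finally, estimates like Lemma~\ref{lem:count} are known from lattice point counting; see \cite[Proposition~2.2]{LOT} and \cite[Lemma~4.7]{BBM}.
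We prove it by the standard trick of reducing modulo a large integer.

\subsection*{Organization}
Section~\ref{sec:actions} establishes the two facts above.
Section~\ref{sec:counting} applies them to a family of subsets of the roots.
Section~\ref{sec:proofs} names the family to be used for each theorem.

\section{Galois actions}
\label{sec:actions}

\subsection*{Definitions and notation}
Let $\overline{\QQ}\subset\CC$ be the field of algebraic numbers, and put $\Gamma:=\Gal(\overline{\QQ}/\QQ)$.
An action of $\Gamma$ on a finite set $X$ is always assumed to factor through the Galois group of a finite extension of $\QQ$.
A vector $a=(a_x)_{x\in X}$ is \emph{equivariant} for such an action if its entries are algebraic integers and
\[
    \sigma(a_x)=a_{\sigma x}\qquad(\sigma\in\Gamma,\ x\in X).
\]
Its \emph{Mahler measure} is $M(a):=\prod_{x\in X}\max(1,|a_x|)$.

\subsection*{Equivariant vectors}

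\begin{lemma}
\label{lem:determine}
    A vector with distinct entries is equivariant for at most one action.
\end{lemma}

\begin{proof}
    The point $\sigma x$ must be the index of the only entry equal to $\sigma(a_x)$.
\end{proof}

\begin{lemma}
\label{lem:count}
    Fix an action of $\Gamma$ on a set $X$ of size $d$, and let $T\ge1$.
    The number of equivariant vectors $a$ with $M(a)\le T$ is at most
    \[
        6^d\,T\,(2+\log_2T)^d\ll_{d,\epsilon}T^{1+\epsilon}.
    \]
\end{lemma}

\begin{proof}
    Round each $\max(1,|a_x|)$ up to a power of two, $R_x$.
    Then $\prod_xR_x\le 2^dT$, and at most $(2+\log_2T)^d$ tuples $(R_x)$ occur, because $1\le R_x\le 2T$.
    So it suffices to show that the box $|a_x|\le R_x$ $(x\in X)$ contains at most $\prod_x(3R_x)$ equivariant vectors.
    Both quantities are multiplicative over the orbits, so we may assume that the action is transitive.

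    Fix $x_0\in X$, and let $L$ be the fixed field of its stabilizer, so that $[L:\QQ]=d$.
    If $a$ is equivariant, then $a_{x_0}$ lies in the ring of integers $\OO_L$, and the entries of $a$ are its images under the $d$ embeddings of $L$.
    Let $R\ge1$ be the geometric mean of the $R_x$, and choose an integer $N$ with $2R<N\le3R$.
    Suppose that $a,a'$ are equivariant vectors in the box with $a_{x_0}\equiv a'_{x_0}\pmod{N\OO_L}$.
    The norm of $(a_{x_0}-a'_{x_0})/N$ is then a rational integer of absolute value
    \[
        \prod_{x\in X}\frac{|a_x-a'_x|}{N}\le\left(\frac{2R}{N}\right)^d<1,
    \]
    so $a=a'$.
    Hence the box contains at most $|\OO_L/N\OO_L|=N^d\le(3R)^d$ equivariant vectors.
\end{proof}

\section{Counting polynomials by Galois actions}
\label{sec:counting}

\subsection*{Definitions and notation}
Let $(G,\Omega)$ be any permutation group of degree $n$, and let $\epsilon>0$.
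Implied constants may depend on $\epsilon$ and on the fixed combinatorial data, but never on $H$ or $f$.

For each $f\in B(H;G,\Omega)$ choose an isomorphism $(G_f,\Omega_f)\cong(G,\Omega)$.
It labels the roots of $f$ as $\alpha=(\alpha_\omega)_{\omega\in\Omega}$ and gives a homomorphism $\rho_f:\Gamma\to G$.
Through $\rho_f$, the group $\Gamma$ acts on every set on which $G$ acts, and $\alpha$ is equivariant.
Jensen's formula gives the classical bound
\begin{equation}
\label{eq:jensen}
    M(\alpha)=\exp\int_0^1\log|f(e^{2\pi i\theta})|\,d\theta\le(n+1)H.
\end{equation}

\begin{lemma}
\label{lem:fibre}
    For each $\rho:\Gamma\to G$, the number of $f\in B(H;G,\Omega)$ with $\rho_f=\rho$ is $\ll H^{1+\epsilon}$, uniformly in $\rho$.
\end{lemma}

\begin{proof}
    The vector $\alpha$ determines $f$.
    Apply Lemma~\ref{lem:count} to it, using \eqref{eq:jensen}.
\end{proof}

\subsection*{Actions on a family of subsets}
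It remains to count the homomorphisms $\rho_f$.

\begin{prop}
\label{prop:main}
    Let $\Lambda_1,\ldots,\Lambda_r$ be pairwise disjoint families, each consisting of $m\ge1$ subsets of $\Omega$, and let $\Lambda$ be their union.
    Assume that $G$ permutes the families $\Lambda_i$, and that for each $i$ no point of $\Omega$ lies in more than $\nu$ members of $\Lambda_i$.
    Then, as $f$ runs over $B(H;G,\Omega)$, the homomorphisms $\rho_f$ induce
    \[
        \ll H^{\nu\left(rm+\binom r2\right)+\epsilon}
    \]
    different actions of $\Gamma$ on $\Lambda$.
\end{prop}

\begin{proof}
    Any $s$ distinct polynomials of degree at most $D$ take distinct values at some integer in $[0,Ds^2]$, since the product of their differences has at most $Ds^2$ zeros.
    We use this twice.
    Given $f$, the polynomials $f_A(x):=\prod_{\omega\in A}(x-\alpha_\omega)$, $A\in\Lambda$, are distinct, as $f$ is separable.
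    So they take distinct values at an integer $t=O(1)$.
    The $r$ polynomials $\prod_{A\in\Lambda_i}(y-f_A(t))$ are then distinct, so they take distinct values at an integer $u=O(1)$.
    Put
    \[
        \beta_A:=f_A(t)-u,\qquad q_i(y):=\prod_{A\in\Lambda_i}(y-\beta_A).
    \]
    For $0\le j<m$, let $c^{(j)}$ be the vector, indexed by $[r]$, of the coefficients of $y^j$ in $q_1,\ldots,q_r$.
    By the choice of $t$ and $u$, each of the vectors $\beta=(\beta_A)_{A\in\Lambda}$ and $c^{(0)}$ has distinct entries.

    Let $\Gamma$ act on $[r]$ by $\sigma\Lambda_i=\Lambda_{\sigma i}$.
    Since $\sigma f_A=f_{\sigma A}$ and $t,u\in\ZZ$, the vectors $\beta$ and $c^{(j)}$ are equivariant.
    By \eqref{eq:jensen}, each coefficient of $q_i$ has absolute value at most
    \begin{equation}
    \label{eq:size}
        \prod_{A\in\Lambda_i}(1+|\beta_A|)
        \ll\prod_{A\in\Lambda_i}\prod_{\omega\in A}\max(1,|\alpha_\omega|)
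        \le M(\alpha)^\nu\ll H^\nu.
    \end{equation}

    Now let $f$ vary, and choose these vectors one after another.
    \begin{enumerate}
        \item The entries of $c^{(0)}$ are the roots of $\prod_i(z-q_i(0))\in\ZZ[z]$.
        By \eqref{eq:size}, the coefficient of $z^{r-\ell}$ in this polynomial is $O(H^{\nu\ell})$.
        So there are $\ll H^{\nu r(r+1)/2}$ choices for $c^{(0)}$.
        \item By Lemma~\ref{lem:determine}, $c^{(0)}$ determines the action on $[r]$.
        Since $M(c^{(j)})\ll H^{\nu r}$, Lemma~\ref{lem:count} leaves $\ll H^{\nu r(m-1)+\epsilon}$ choices for $c^{(1)},\ldots,c^{(m-1)}$ together.
        \item The $q_i$ are now known, so there are at most $(m!)^r$ choices for $\beta$.
        By Lemma~\ref{lem:determine}, $\beta$ determines the action on $\Lambda$.
    \end{enumerate}
    The proposition follows, because $r(r+1)/2+r(m-1)=rm+\binom r2$.
\end{proof}

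If $G$ acts faithfully on $\Lambda$, then the action of $\Gamma$ on $\Lambda$ determines $\rho_f$.
In that case Proposition~\ref{prop:main} and Lemma~\ref{lem:fibre}, each used with $\epsilon/2$, give
\begin{equation}
\label{eq:master}
    |B(H;G,\Omega)|\ll H^{\nu\left(rm+\binom r2\right)+1+\epsilon}.
\end{equation}

\section{Proof of main results}
\label{sec:proofs}

\subsection*{Primitive wreath product actions}

\begin{proof}[Proof of Theorem~\ref{thm:wreath}]
    For $i\in[r]$ and $j\in[m]$, put
    \[
        A_{i,j}:=\{\omega\in\Omega^P(m,r,k):j\in\omega_i\},\qquad
        \Lambda_i:=\{A_{i,1},\ldots,A_{i,m}\}.
    \]
    The $rm$ sets $A_{i,j}$ are distinct: if $(i,j)\ne(i',j')$, then some $\omega$ has $j\in\omega_i$ and $j'\notin\omega_{i'}$, because $1\le k<m$.
    By \eqref{eq:action}, the element $(\tau_1,\ldots,\tau_r;\pi)$ carries $A_{i,j}$ to $A_{\pi(i),\tau_{\pi(i)}(j)}$.
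    Hence $G$ permutes the $\Lambda_i$ and acts faithfully on their union.
    Each $\omega$ lies in exactly $k$ members of each $\Lambda_i$, so \eqref{eq:master} with $\nu=k$ gives the exponent $e_2+1+\epsilon$.

    Next put $m':=\binom mk$.
    Numbering the $k$-subsets of $[m]$ makes $G$ a subgroup of $S_{m'}\wr S_r$ acting on $\Omega^P(m',r,1)$.
    The bound just proved, with $(m',1)$ in place of $(m,k)$, gives the exponent $e_1+1+\epsilon$.
\end{proof}

\subsection*{$k$-homogeneous actions}

\begin{proof}[Proof of Theorem~\ref{thm:subsets}]
    Take $r=1$ in Theorem~\ref{thm:wreath}, so that $e_2=mk$.
\end{proof}

\subsection*{$k$-transitive actions}

\begin{proof}[Proof of Theorem~\ref{thm:tuples}]
    Let $\Lambda_1$ be the partition of $[m]_k$ into $m$ classes according to the first coordinate.
    The group $G$ permutes the classes as it permutes $[m]$, hence faithfully.
    Apply \eqref{eq:master} with $r=\nu=1$.
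\end{proof}

\subsection*{Regular actions}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
    Write a faithful $G$-set of size $\mu(G)$ as a disjoint union of coset spaces $G/U_1,\ldots,G/U_s$.
    Each $G/U_\ell$ is a $G$-stable partition of $\Omega=G$.
    By Proposition~\ref{prop:main} with $r=\nu=1$, the homomorphisms $\rho_f$ induce $\ll H^{[G:U_\ell]+\epsilon}$ actions of $\Gamma$ on it.
    By faithfulness, the $s$ actions together determine $\rho_f$.
    So there are $\ll H^{\mu(G)+s\epsilon}$ possibilities for $\rho_f$.
    As $\epsilon$ is arbitrary, Lemma~\ref{lem:fibre} completes the proof.
\end{proof}

\end{document}
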